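# A short proof of the dimension theorems for definably complete locally o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Fujita's dimension theorems for definably complete locally o-minimal structures, including the addition formula and the inequalities for discontinuity sets and frontiers. We prove one lemma about subsets of the plane and lift it to all dimensions by treating the endpoints of a box as variables. The dimension theorems then follow without definable sections, local parametrizations, invariance of domain, or any preliminary continuity theorem. We also recover the decomposition into quasi-special submanifolds.

## 1. Introduction

Let $\mathcal M=(M,<,\dots)$ be an expansion of a dense linear order without endpoints. We assume throughout that $\mathcal M$ is

- *definably complete*: every definable subset of $M$ has a supremum and an infimum in $M\cup\{\pm\infty\}$;
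- *locally o-minimal*: near each point of $M$, every definable subset of $M$ is a finite union of points and open intervals.

All sets, maps, families and relations below are definable with parameters. An *interval* is a set $(a,b)$ with $a<b$ in $M$, and a *box* is a product of intervals. The space $M^0$ is a point and is its own unique box.

A subset of $M^n$ is *thick* if it contains a box, and *thin* otherwise. The *dimension* of $X\subseteq M^n$ is the largest $d$ such that some coordinate projection of $X$ to $M^d$ is thick, with $\dim\emptyset=-\infty$. We write $\partial X=\overline X\setminus X$.

**Theorem A.** *A set is discrete if and only if it has dimension at most $0$. Such a set is closed, and its coordinate projections are discrete. Moreover:*

1. *If $X\subseteq Y$, then $\dim X\le\dim Y$.*
2. *Dimension is invariant under permutations of coordinates.*
3. *$\dim(X\times Y)=\dim X+\dim Y$.*
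4. *$\dim(X\cup Y)=\max(\dim X,\dim Y)$ for $X,Y\subseteq M^n$.*
5. *$\dim f(X)\le\dim X$ for every map $f:X\to M^k$.*
6. *If $X\neq\emptyset$, the set of points where a map $f:X\to M^k$ is discontinuous has dimension less than $\dim X$.*
7. *If $X\neq\emptyset$, then $\dim\partial X<\dim X$.*
8. *If $f:X\to Y$ is surjective and all its fibers have dimension $e$, then $\dim X=\dim Y+e$.*

For the second theorem, let $\pi:M^n\to M^d$ be a coordinate projection. A box $V$ is a *$\pi$-chart* for $X$ if $X\cap V$ is the graph of a continuous map on $\pi V$, once the coordinates retained by $\pi$ are put first. The set $X$ is a *$\pi$-quasi-special submanifold* if $\pi X$ is open and each $u\in\pi X$ lies in a box $U$ such that every point of $X\cap\pi^{-1}(u)$ lies in a $\pi$-chart $V$ with $\pi V=U$.

**Theorem B.** *Given $X_1,\dots,X_m\subseteq M^n$, there is a partition of $M^n$ into at most $2^{m+n}$ quasi-special submanifolds, each contained in or disjoint from each $X_i$. With a larger bound depending only on $m$ and $n$, one can also require that the closure of each piece be a union of pieces.*

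### Previous work

Statements (1)–(7) and (8) are the two main theorems of Fujita [F1, Theorems 3.8 and 3.14]. Theorem B is [F1, Theorems 4.4 and 4.5]. Earlier results under stronger hypotheses are due to Fornasiero [Fo] and Schoutens [S], among others.

Fujita assumed that coordinate projections of discrete sets are discrete, which he called property (a). Fujita, Kawakami and Komine [FKK, Theorem 2.5] then showed that this assumption always holds.

To my knowledge, [F1] together with [FKK] is the simplest existing proof in this generality. The description of dimension by a pregeometry in [F2] uses Theorem A, including (8), as an input. The existing proof passes through:

- a monotonicity theorem with continuity;
- continuity of multivariable maps on some box, via separately monotone and separately continuous functions;
- definable sections of projections with discrete fibers;
- local parametrization of sets by continuous graphs;
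- a weak form of invariance of domain;
- a second characterization of dimension, by embeddings of boxes.

The addition formula is then proved first for discrete fibers, and afterwards in general by a further argument using (6).

### What is new

The statements are known; the contribution is the proof. Of the six ingredients above, our proof of Theorem A keeps only a fragment of the first: a function of one variable is monotone on some interval. We give a short proof of that as well.

The main change is a direct proof of the Fubini property for thick sets (Proposition 3). In [F1, Lemma 2.8] it is derived from multivariable continuity. Here it follows formally from a planar lemma. It allows a box that depends on a parameter to be replaced by a fixed box (Lemma 4).

One application of Lemma 4 gives the union rule (4), property (a), and the key step of (8). A second gives (6), directly for arbitrary domains. Continuity plays no role in the proof of (8). We do not assume property (a), and no outside result is used.

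Several ideas have precedents.

- Treating boxes as points of $M^{2n}$ appears in the o-minimal proof of the frontier inequality [D2, Chapter 4, §1], where dimension theory is already available.
- Lemma 4 is analogous to the independent neighborhood property of weakly o-minimal theories; see [AHHJP, §3.1].
- The reduction of (8) to fibers in one variable is due to van den Dries [D1]. A planar reduction of the permutation axiom for abstract dimension functions is in [F3, §2].
- Points satisfying $(**)$ below also occur in the classical monotonicity proof [D2, Chapter 3, §1].
- Lemmas 6 and 9, and the use of normal points in Section 5, follow [F1].

## 2. The line and the plane

A property holds *at $a^+$* if it holds throughout some interval $(a,b)$. Define *at $a^-$* similarly. We use the hypotheses on $\mathcal M$ through the existence of suprema and infima and the following two facts.

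**(L)** For each $a\in M$, a definable property or its negation holds at $a^+$. Thus a property that holds at points arbitrarily close to $a$ on the right holds at $a^+$. The same is true on the left.

**(S)** A thin subset of $M$ is closed and discrete. If it is nonempty and bounded above (below), it has a greatest (least) element.

Fact (L) is immediate from local o-minimality. By (L), the complement of a thin subset of $M$ contains a punctured neighborhood of every point. Together with definable completeness, this gives (S).

For $X\subseteq M^m\times M^n$, write
$$X_u=\{v:(u,v)\in X\},\qquad X^v=\{u:(u,v)\in X\}.$$
The conditions "$X_u$ is thick", "$X_u$ is discrete" and "$\dim X_u=e$" are definable conditions on $u$.

**Lemma 1.** *A function $f:I\to M\cup\{+\infty\}$ on an interval is constant or strictly monotone on some subinterval.*

*Proof.* Suppose $f$ is constant on no subinterval, and let $a$ be the left endpoint of $I$. By (L), for each $x\in I$, either $f<f(x)$ at $a^+$ or $f>f(x)$ at $a^+$. By (L) again, after lowering the right endpoint of $I$, the same alternative holds for all $x\in I$. Assume it is the first. For the second, reverse all comparisons between values of $f$.

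For $x\in I$, let $p=\inf\{y\in I:f(y)\ge f(x)\}$. Then $a<p\le x$, and $f<f(x)$ on $(a,p)$. Hence
$$p\in\overline{\{y\in I:f(y)>f(z)\}}\quad\text{for every }z\in(a,p).\tag{$*$}$$
Such points $p$ come arbitrarily close to $a$. By (L), every point $p$ of some interval $(a,b)\subseteq I$ satisfies $(*)$.

For $z\in(a,b)$, the set $\{y\in[z,b):f(y)\le f(z)\}$ is therefore thin, since an interior point would violate $(*)$. It contains $z$, so by (S) it has a greatest element $r$. Then $z\le r<b$, and
$$f(r)<f(y)\quad\text{for every }y\in(r,b).\tag{$**$}$$
Such points $r$ come arbitrarily close to $b$. By (L), every point $r$ of some interval $(b',b)$ satisfies $(**)$. So $f$ is strictly increasing on $(b',b)$. ∎

**Lemma 2 (planar lemma).** *Let $X\subseteq M\times M$. If $X_u$ is thick for every $u$ in an interval $I$, then $X^c$ is thick for some $c\in M$.*

*Proof.* Fix $t\in M$. For $u\in I$, the fiber $X_u$ has an interior point above $t$ or below $t$. By (L) and symmetry, we may shrink $I$ and assume that the first holds for all $u\in I$. Put
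$$f(u)=\inf\{s\in\operatorname{int}X_u:s>t\}.$$
By (L), $X_u$ contains an interval with left endpoint $f(u)$. So we can define
$$g(u)=\sup\{s>f(u):(f(u),s)\subseteq X_u\}\in M\cup\{+\infty\}.$$
The set $J_u=\{s:f(u)<s<g(u)\}$ is a nonempty subset of $X_u$. By Lemma 1, we may shrink $I$ so that each of $f$ and $g$ is constant or strictly monotone.

Suppose the sets $J_u$ are pairwise disjoint. Then $f$ is not constant, so it is strictly monotone and $f(I)$ has no least element. Also $f(I)$ misses every $J_u$, so no $f(u)$ is an interior point of $f(I)$. Thus $f(I)$ is thin and bounded below by $t$, contradicting (S).

Hence there are $u<u'$ in $I$ and $c\in J_u\cap J_{u'}$. By monotonicity, $f(w)<c<g(w)$ for every $w\in(u,u')$. So $(u,u')\subseteq X^c$. ∎

## 3. Fixing a box

Identify a box in $M^n$ with its tuple of endpoints in $M^{2n}$. We use one observation: if $p$ lies in a box $B_0$, then
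$$\{B:\ p\in B\subseteq B_0\}\ \text{ is a thick subset of }M^{2n}.\tag{$\dagger$}$$
Indeed, each endpoint of $B$ can vary independently between a coordinate of $p$ and the corresponding endpoint of $B_0$.

**Proposition 3 (Fubini property).** *A set $X\subseteq M^m\times M^n$ is thick if and only if $\{u:X_u\text{ is thick}\}$ is thick.*

*Proof.* The "only if" direction and the case $m=0$ are trivial.

*Step 1. If $X\subseteq M\times M^n$ has thick fibers over an interval, then $X^c$ is thick for some $c\in M^n$.*

We use induction on $n$, the case $n=0$ being trivial. If $X_u$ is thick, then so is $\{s\in M:X_{(u,s)}\text{ is thick}\}$. Apply Lemma 2 to
$$\{(u,s)\in M^2:X_{(u,s)}\text{ is thick}\}.$$
This gives $c_1$ such that $X_{(u,c_1)}$ is thick for all $u$ in an interval. Now apply the induction hypothesis to $\{(u,w):(u,c_1,w)\in X\}$.

*Step 2. The case $m=1$.*

By $(\dagger)$, the set $\{(u,B):B\subseteq X_u\}\subseteq M\times M^{2n}$ has thick fibers over an interval. Step 1 gives a single box $B$ with $B\subseteq X_u$ for all $u$ in an interval $I$. Thus $I\times B\subseteq X$.

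*Step 3. Induction on $m$.*

Let $m>1$, and suppose $X_u$ is thick for all $u$ in a box $I\times U\subseteq M\times M^{m-1}$. For each $s\in I$, the set $X_s\subseteq M^{m-1}\times M^n$ is thick by the induction hypothesis. By Step 2, $X$ is thick. ∎

**Lemma 4 (fixed box).** *Let $A\subseteq M^m$ be thick, and let $R(u,B)$ be a relation between points $u\in A$ and boxes $B\subseteq M^n$. Suppose that for each $u\in A$ there is $p\in M^n$ such that $R(u,B)$ holds for all sufficiently small boxes $B\ni p$. Then there are boxes $U\subseteq A$ and $B\subseteq M^n$ such that $R(u,B)$ holds for every $u\in U$.*

*Proof.* By $(\dagger)$ and Proposition 3, the set $\{(u,B):u\in A,\ R(u,B)\}$ contains a box $U\times K\subseteq M^m\times M^{2n}$. Take any $B\in K$. ∎

The point $p$ need not depend definably on $u$. This is why we never need definable sections.

**Lemma 5 (discrete unions).** *Let $D\subseteq M^n$ be discrete, and let $(A_v)_{v\in D}$ be a family of thin subsets of $M^m$. Then $A=\bigcup_{v\in D}A_v$ is thin. In particular, finite unions of thin sets are thin.*

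*Proof.* Let $R(u,B)$ say: "$B\cap D$ consists of a single point $v$, and $u\in A_v$." If $u\in A_v$, this holds for all sufficiently small boxes $B\ni v$. If $A$ were thick, Lemma 4 would give a box $U$ contained in a single $A_v$, which is impossible. ∎

## 4. Proof of Theorem A

### Discrete sets and statements (1)–(4)

Let $D\subseteq M^n$ be discrete. Lemma 5, with $A_v=\{v_i\}$, shows that the projection of $D$ to each axis is thin. This is equivalent to $\dim D\le0$.

Conversely, if $\dim D\le0$, then by (S) the set $D$ lies in a product of closed discrete subsets of $M$. So $D$ is closed and discrete. Coordinate projections do not increase dimension, by its definition, so they preserve discreteness.

Statements (1) and (2) are immediate. Statement (3) holds because a product is thick exactly when both factors are thick. Statement (4) follows from the finite case of Lemma 5.

**Lemma 6.** *If $X\subseteq M^d\times M^n$ and $\dim X\le d$, then $X_u$ is discrete for all $u$ outside a thin subset of $M^d$.*

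*Proof.* For each $j\le n$, the set $\{(u,v_j):(u,v)\in X\}\subseteq M^{d+1}$ is thin. By Proposition 3, the projection of $X_u$ to the $j$-th axis is thin for all $u$ outside a thin set $T_j$. For $u$ outside the thin set $\bigcup_jT_j$, we have $\dim X_u\le0$. ∎

### The addition formula (8) and the image inequality (5)

**Lemma 7.** *Let $X\subseteq M^n\times M$ be nonempty, with projection $Y\subseteq M^n$. If $\dim X_y=e$ for all $y\in Y$, then $\dim X=\dim Y+e$.*

*Proof.* Let $d=\dim Y$. For a choice of $d$ of the first $n$ coordinates, write $y=(u,v)$, where $u$ consists of the chosen coordinates. Put
$$F=\{(u,t):\exists v\ (u,v,t)\in X\}\subseteq M^d\times M,\qquad\text{so that}\qquad F_u=\bigcup_{v\in Y_u}X_{(u,v)}.$$
By the definition of dimension, $\dim X=d+1$ if $F$ is thick for some choice, and $\dim X=d$ otherwise.

If $e=1$, choose coordinates on which $Y$ has thick projection. Then $F_u$ is thick for every $u$ in that projection, so $F$ is thick by Proposition 3.

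If $e=0$, consider any choice. For $u$ outside a thin set, $Y_u$ is discrete by Lemma 6, and hence $F_u$ is thin by Lemma 5. So $F$ is thin. ∎

Now let $\pi:M^m\times M^n\to M^m$ be the projection. We claim that every nonempty $X\subseteq M^m\times M^n$ is a finite union of nonempty sets $P$, each having an integer $e(P)$ with
$$\dim P_y=e(P)\ \text{ for all }y\in\pi P,\qquad \dim P=\dim\pi P+e(P).$$

For $n=0$, take $P=X$ and $e(P)=0$. For $n>0$, let $\rho$ forget the last coordinate. Splitting $X$ in two, we may assume that all nonempty fibers of $\rho|_X$ have the same dimension $\varepsilon\in\{0,1\}$. Decompose $\rho X$ by induction on $n$, and for each piece $Q$ put $P=X\cap\rho^{-1}Q$. Lemma 7, applied to $P$ and to each nonempty $P_y$, gives
$$\dim P=\dim Q+\varepsilon,\qquad \dim P_y=\dim Q_y+\varepsilon.$$
So $e(P)=e(Q)+\varepsilon$ works, and the claim follows.

Suppose now that all nonempty fibers $X_y$ have dimension $e$. Then $e(P)\le e$ for every $P$. By (4), the sets $\pi P$ with $e(P)=e$ cover $\pi X$. By (4) again,
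$$\dim X=\max_P\bigl(\dim\pi P+e(P)\bigr)=\dim\pi X+e.$$

For $f:X\to Y$ as in (8), apply this formula to both projections of the graph $\Gamma$ of $f$. It gives $\dim\Gamma=\dim X$ and $\dim\Gamma=\dim Y+e$. This proves (8).

For (5), partition $f(X)$ into the finitely many sets $Y_e$ over which the fibers have dimension $e\ge 0$. By (8), $\dim Y_e\le\dim f^{-1}(Y_e)\le\dim X$. Now use (4).

### Discontinuities (6) and frontiers (7)

Let $X\subseteq M^n$ have dimension $d\ge0$, and let $E$ be the set of points where $f:X\to M^k$ is discontinuous. Suppose $\dim E=d$. After permuting coordinates, the projection of $E$ to the first $d$ coordinates is thick. By Lemmas 5 and 6, the set
$$A=\{u\in M^d:E_u\ne\emptyset\text{ and }X_u\text{ is discrete}\}$$
is thick. For boxes $B\subseteq M^{n-d}$ and $C\subseteq M^k$, let $R(u,B\times C)$ say:

- $X_u\cap B$ consists of a single point $v$, and $f(u,v)\in C$; and
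- every box around $(u,v)$ contains a point of $X$ that $f$ maps outside $C$.

If $u\in A$ and $v\in E_u$, this holds for all sufficiently small boxes $B\times C$ around $(v,f(u,v))$. Lemma 4 gives boxes $U,B,C$ such that $R(u,B\times C)$ holds for every $u\in U$. By the first clause, $f$ maps all of $X\cap(U\times B)$ into $C$. This contradicts the second clause, and (6) follows.

For (7), take a function on $\overline X$ that has one constant value on $X$ and a different constant value on $\partial X$. It is discontinuous at every point of $\partial X$. By (6) and (4),
$$\dim\partial X<\dim\overline X=\max(\dim X,\dim\partial X).$$
Hence $\dim\partial X<\dim X$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Fix a coordinate projection $\pi:M^n\to M^d$, and write its coordinates first. A point of $X$ is *$\pi$-normal* if it lies in a $\pi$-chart for $X$.

If $U\times W$ is a chart, then so is $U'\times W$ for every box $U'\subseteq U$. A normal point has arbitrarily small charts: first shrink $W$, then shrink $U$ using continuity.

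**Lemma 8.** *If $\dim X\le d$ and $N$ is the set of points of $X$ that are not $\pi$-normal, then $\pi N$ is thin.*

*Proof.* Otherwise $\{u\in\pi N:X_u\text{ is discrete}\}$ is thick, by Lemmas 5 and 6. Apply Lemma 4 to the relation "$X_u\cap W$ consists of a single point, which belongs to $N_u$." We obtain boxes $U,W$ such that $X\cap(U\times W)$ is contained in $N$ and is the graph of a map $U\to W$. By (6) and (4), this map is continuous on some box $U'\subseteq U$. Then $U'\times W$ is a chart meeting $N$, a contradiction. ∎

**Lemma 9.** *If every point of $X$ is $\pi$-normal, then $X$ is $\pi$-quasi-special.*

*Proof.* Clearly $\pi X$ is open. Fix $u\in\pi X$; the fiber $X_u$ is discrete. Call a box $U\ni u$ *good for* $v\in X_u$ if some $U\times W$ with $v\in W$ is a chart. Every $v$ has a good box, and good boxes remain good when shrunk around $u$. We make their $2d$ endpoints independent of $v$, one at a time.

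Suppose some endpoints have been prescribed, and every $v$ has a good box with those endpoints. Consider another endpoint, say the right endpoint in coordinate $i$; left endpoints are symmetric. Fix $b>u_i$. Let $h(v)$ be the supremum of the values in $(u_i,b]$ taken by this endpoint among good boxes for $v$ with the prescribed endpoints. Then $h(v)>u_i$.

By (5), $h(X_u)$ is thin, so by (S) it has a least element $s>u_i$. Any point of $(u_i,s)$ can be prescribed as the next endpoint. After $2d$ steps, one box is good for every $v$. ∎

*Proof of Theorem B.* List the coordinate projections $\pi_1,\dots,\pi_{2^n}$ of $M^n$, one for each set of coordinates, in order of nonincreasing target dimension. We construct closed sets $M^n=Z_0\supseteq Z_1\supseteq\cdots$ with $\pi_jZ_k$ thin for all $j\le k$. At step $k$ we also partition $Z_{k-1}\setminus Z_k$ into pieces.

Write $Z=Z_{k-1}$ and $\pi=\pi_k:M^n\to M^d$. By the ordering of the projections, $\dim Z\le d$. Let $\mathcal A$ consist of $X_1,\dots,X_m$ and the closures of all pieces made so far.

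Let $G$ be the set of points of $Z$ lying in some $\pi$-chart $V$ for $Z$ such that $Z\cap V$ is contained in or disjoint from each member of $\mathcal A$. Then $G$ is open in $Z$, so $Z_k=Z\setminus G$ is closed. A point of $Z_k$ either is not $\pi$-normal in $Z$, or lies in $\partial(Z\cap A)\cup\partial(Z\setminus A)$ for some $A\in\mathcal A$. Thus $\pi Z_k$ is thin by Lemma 8, (7) and Lemma 5.

The new pieces are the nonempty intersections of $G$ with the atoms of the Boolean algebra generated by $\mathcal A$. Each is open in $Z$, so all its points are $\pi$-normal in it. By Lemma 9, it is quasi-special.

The last projection has target $M^0$, so $Z_{2^n}=\emptyset$. Hence the pieces partition $M^n$, and each is contained in or disjoint from each $X_i$.

Let $C$ be a piece made at step $k$. Its closure lies in $Z_{k-1}$, so it misses all earlier pieces. It misses the other pieces of step $k$, because they are open in $Z_{k-1}$. It contains or misses each later piece, by the choice of $\mathcal A$. So $\overline C$ is a union of pieces.

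If $N_k$ pieces exist after step $k$, then $N_k\le N_{k-1}+2^{m+N_{k-1}}$. This gives a bound depending only on $m$ and $n$. For the first assertion of the theorem, omit the closures from $\mathcal A$. Each of the $2^n$ steps then makes at most $2^m$ pieces. ∎
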